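\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\fE{\mathcal{E}}
\def\fX{\mathcal{X}}
\def\CB{\mathcal{CB}}
\def\EB{\mathcal{EB}}
\def\B{\mathrm{B}}
\def\bl{\mathrm{L}}
\def\lam{\lambda}
\def\sig{\sigma}
\def\eps{\varepsilon}
\def\mult{\!\cdot\!}
\def\lap{\mathbin{\scriptstyle\square}}
\def\we{\leq_{we}}
\def\inprod#1#2{\left\langle #1 | #2 \right\rangle}
\def\norm#1{\left\|#1\right\|}
\def\unorm#1{\left\|#1\right\|_\infty}

\begin{document}

\title[The reduced Eberlein algebra and amenability]
{The reduced Eberlein algebra and amenability: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spronk and Stokke showed that a locally compact group $G$ is amenable exactly
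when $1$ is a uniform limit of coefficients of representations weakly contained
in the left regular representation, and they gave eight further equivalent
conditions. We give a short proof of the whole theorem. If $G$ is not amenable,
then some probability densities have arbitrarily small convolution norm, and the
triangle inequality yields a net in $G$ along which all of these coefficients
tend to $0$. This one net violates every condition of the theorem.
\end{abstract}

\maketitle

\footnotetext{{\it Mathematics Subject Classification.} Primary 43A07, 43A30;
Secondary 43A65.
{\it Key words and phrases.} Amenable group, reduced Fourier-Stieltjes algebra,
Eberlein compactification.}

\section{Preliminaries}

\subsection{Introduction}
Let $G$ be a locally compact group and $\B_r(G)$ its reduced Fourier-Stieltjes
algebra. By a theorem of Hulanicki \cite{hulanicki}, $G$ is amenable if and only
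if $1\in\B_r(G)$. Spronk and Stokke \cite[Thm.\ 3.13]{ss} showed that $\B_r(G)$
may be replaced here by its uniform closure $\fE_r(G)$. They also characterised
amenability through the dual of $\fE_r(G)$, the associated compactification, and
finite dimensional representations. Their proof splits off the almost periodic
functions by means of the minimal idempotent of the Eberlein compactification.
It then uses Arsac's theory of coefficient spaces and Bekka's theory of amenable
representations.

Hilbert space methods can take the place of the idempotent; see Godement
\cite{godement} and Das and Daws \cite{dasdaws}. For instance, if
$u=\inprod{\pi(\cdot)\xi}{\eta}$ satisfies $\unorm{1-u}<1$, then the vector of
least norm in the closed convex hull of $\pi(G)\xi$ is non-zero and fixed. On
that route one must still pass from weak containment of the trivial
representation to amenability. One also uses Fell's absorption principle to
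handle the other finite dimensional representations.

In the present article we prove the theorem without producing any
subrepresentation. We use no fixed point or decomposition theorem and no tensor
products, and we do not even need to know that $\B_r(G)$ is an algebra. The
argument is the estimate
\[
\inf_{s\in G}|u(s)|\leq\int_G|u|f\leq C_u\norm{\lam(f)},
\]
for $u$ in $\B_r(G)$ and a probability density $f$, together with the fact that
the right hand side can be made arbitrarily small unless $G$ has an invariant
mean. We prove both from the definitions. As in \cite{ss}, the classical
implication, that $\B_r(G)=\B(G)$ for amenable $G$, is quoted from
\cite{hulanicki}.

The ingredients have a history. Lemma \ref{lem:small} is a form of the criterion
of Kesten \cite{kesten} and Day \cite{day}. Lemma \ref{lem:modulus} is the
familiar domination of a convolution operator by its modulus, in the spirit of
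Herz's majoration principle \cite{herz}. Nebbia \cite{nebbia} related amenability
to the rate of decay of coefficients of $\lam$. The closest earlier result is
that of Chou and Xu \cite{chouxu}: for non-amenable $G$, the operator $0$ lies in
the weak closure of $\lam(G)$ in the group von Neumann algebra $\mathrm{VN}(G)$.
Our Proposition \ref{prop:net} can be deduced from this, so we claim no novelty
for its statement. We do not use their result, and our argument reproves it. (We
know \cite{chouxu} only through its abstract, and make no comparison with the
proof given there.) What we offer is the direct proof of Proposition
\ref{prop:net}, and the observation that it settles all the conditions of
\cite[Thm.\ 3.13]{ss} at once.

\subsection{Plan}
In \S\S\ref{ssec:spaces} and \S\S\ref{ssec:compact} we set up the objects which
occur in the statement of the theorem. The substance of the proof is in
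\S\S\ref{ssec:net}, which needs only the inequality (\ref{eq:reduced}) from this
preparation. The theorem is stated and proved in \S\S\ref{ssec:theorem}. Section
\ref{sec:examples} gives three further uses of the argument.

\subsection{The basic spaces}\label{ssec:spaces}
Integrals are taken with respect to left Haar measure. We write $\CB(G)$ for the
bounded continuous functions on $G$, and $(u\mult s)(t)=u(st)$. The group $G$ is
{\it amenable} if there is a state $M$ on $\bl^\infty(G)$ with
$M(\varphi\mult s)=M(\varphi)$ for all $\varphi$ in $\bl^\infty(G)$ and $s$ in $G$.

Representations are continuous and unitary, and $F_\pi$ is the span of the
coefficients $\inprod{\pi(\cdot)\xi}{\eta}$ of $\pi$. The set of classes of
finite dimensional irreducible representations is $\widehat{G}_F$. The left
regular representation is $\lam$, and $\lam(f)\xi=f*\xi$ for $f$ in $\bl^1(G)$
and $\xi$ in $\bl^2(G)$.

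The coefficients of all representations form the space
$\B(G)\cong\mathrm{C}^*(G)^*$, and $\B_r(G)$ is the weak* closure of $F_\lam$ in
it; see \cite{eymard}. By the bipolar theorem, $\B_r(G)$ is the annihilator of
$\ker\lam$, that is, the dual of $\mathrm{C}^*_r(G)$. So for each $u$ in
$\B_r(G)$ there is a constant $C_u$ for which
\begin{equation}\label{eq:reduced}
\left|\int_G uf\right|\leq C_u\norm{\lam(f)}\quad\text{for all }f\text{ in }\bl^1(G).
\end{equation}
Like any functional on a C*-algebra, $u$ is a coefficient of a representation of
that algebra. Thus $u\in F_\pi\subset\B_r(G)$ for some representation $\pi$ of
$G$.

The uniform closures of $\B(G)$ and $\B_r(G)$ are the {\it Eberlein algebra}
$\fE(G)$ and the {\it reduced Eberlein algebra} $\fE_r(G)$. We let $\EB(\lam)$ be
the closed subalgebra of $\CB(G)$ generated by the elements of $\B_r(G)$ and
their conjugates, so that $\fE_r(G)\subset\EB(\lam)$. Following \cite{ss}, we
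write $\pi\we\lam$ if $F_\pi\subset\EB(\lam)$.

\subsection{Duals and compactifications}\label{ssec:compact}
Let $\fX$ be $\fE(G)$ or $\fE_r(G)$. This space is translation invariant, and the
spaces $F_\pi$ which it contains have dense union. Let $\eps_\fX:G\to\fX^*$ be
the evaluation map. The {\it Arens product} on $\fX^*$ is given by
\[
(m\lap n)(u)=m(n\mult u),\quad\text{where }(n\mult u)(s)=n(u\mult s).
\]
Let us check that this makes sense. If $F_\pi\subset\fX$ and $n\in\fX^*$, define
an operator $\tilde\pi(n)$ by
$\inprod{\tilde\pi(n)\xi}{\eta}=n\bigl(\inprod{\pi(\cdot)\xi}{\eta}\bigr)$. Then
$n\mult\inprod{\pi(\cdot)\xi}{\eta}=\inprod{\pi(\cdot)\tilde\pi(n)\xi}{\eta}$.
Since $\unorm{n\mult u}\leq\norm{n}\unorm{u}$, density gives
$n\mult\fX\subset\fX$. Moreover
\begin{equation}\label{eq:hom}
\tilde\pi(m\lap n)=\tilde\pi(m)\tilde\pi(n)\quad\text{and}\quad
\tilde\pi(\eps_\fX(s))=\pi(s).
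\end{equation}
The maps $\tilde\pi$ are weak*-to-weak operator continuous and separate the
points of $\fX^*$. It follows that $\lap$ is associative and that $\eps_\fX$ is a
homomorphism. It also follows that $\lap$ is separately weak* continuous on
bounded sets, and hence everywhere by the Krein-\v{S}mulian theorem. Thus $\fX^*$
is a dual Banach algebra, and the weak* closure $G^\fX$ of $\eps_\fX(G)$ is a
compact semitopological semigroup.

We denote the resulting compactifications by $(\eps_\fE,G^\fE)$ and
$(\eps_{\fE_r},G^{\fE_r})$. Each representation $\pi$ also gives a
compactification $(\pi,G^\pi)$, where $G^\pi$ is the weak operator closure of
$\pi(G)$. We write $(\delta,S)\leq(\eps,T)$ if $\theta\circ\eps=\delta$ for some
continuous homomorphism $\theta:T\to S$, and $(\delta,S)\cong(\eps,T)$ if
$\theta$ can be chosen bijective.

These are the objects of \cite{ss}. There $G^\fE$ is identified, via
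$\tilde\omega$, with $G^\omega$ for the universal representation $\omega$, and
the algebras $\fE(G)^*$ and $\fE_r(G)^*$ are also written as the measure algebras
$\mathrm{M}(G^\fE)$ and $\mathrm{M}(G^{\fE_r}\setminus\{0\})$.

\section{Amenability}

\subsection{A net along which the coefficients vanish}\label{ssec:net}
We let $P=\{f\in\bl^1(G):f\geq0,\ \int_Gf=1\}$.

\begin{lemma}\label{lem:small}
If $c=\inf_{f\in P}\norm{\lam(f)}$ is positive, then $G$ is amenable.
\end{lemma}

\begin{proof}
Let $F\subset G$ be finite with $e\in F$, and put
$T=\frac{1}{|F|}\sum_{s\in F}\lam(s)$. If $f\in P$, then
$f'=\frac{1}{|F|}\sum_{s\in F}f\mult s^{-1}$ is in $P$ and $\lam(f')=T\lam(f)$.
Hence $c\leq\norm{T}c$, and so $\norm{T}\geq1$. For a unit vector $\xi$ in
$\bl^2(G)$, expanding the squares gives
\[
\frac{1}{|F|}\sum_{s\in F}\norm{\lam(s)\xi-T\xi}^2=1-\norm{T\xi}^2 .
\]
Thus for $\delta>0$ we can choose $\xi$ so that every $\lam(s)\xi$ with $s\in F$,
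including $\xi$ itself, lies within $\delta$ of $T\xi$. The state
$M_{F,\delta}(\varphi)=\inprod{\varphi\xi}{\xi}$ on $\bl^\infty(G)$ then
satisfies
\[
|M_{F,\delta}(\varphi\mult s)-M_{F,\delta}(\varphi)|
=\bigl|\inprod{\varphi\lam(s)\xi}{\lam(s)\xi}-\inprod{\varphi\xi}{\xi}\bigr|
\leq4\delta\unorm{\varphi}
\]
for $s$ in $F$. Any weak* cluster point of these states, as $F$ increases and
$\delta\to0$, is invariant.
\end{proof}

\begin{lemma}\label{lem:modulus}
If $u\in\B_r(G)$ and $f\in P$, then $\int_G|u|f\leq C_u\norm{\lam(f)}$.
\end{lemma}

\begin{proof}
Let $g=f\bar u/|u|$ where $u\neq0$, and $g=0$ elsewhere. Then $|g|\leq f$, so
$|g*\xi|\leq f*|\xi|$ for $\xi$ in $\bl^2(G)$, whence
$\norm{\lam(g)}\leq\norm{\lam(f)}$. Now apply (\ref{eq:reduced}) to $g$, noting
that $ug=|u|f$.
\end{proof}

\begin{proposition}\label{prop:net}
If $G$ is not amenable, then there is a net $(s_\alpha)$ in $G$ such that
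$u(s_\alpha)\to0$ for every $u$ in $\EB(\lam)$, and in particular for every $u$
in $\fE_r(G)$.
\end{proposition}

\begin{proof}
For a finite set $U\subset\B_r(G)$ the two lemmas give
\[
\inf_{s\in G}\sum_{u\in U}|u(s)|
\leq\inf_{f\in P}\sum_{u\in U}\int_G|u|f
\leq\Bigl(\sum_{u\in U}C_u\Bigr)\inf_{f\in P}\norm{\lam(f)}=0.
\]
So for each pair $\alpha=(U,\delta)$ with $\delta>0$ there is a point $s_\alpha$
at which $|u(s_\alpha)|<\delta$ for all $u$ in $U$. Direct the pairs by
increasing $U$ and decreasing $\delta$. The functions in $\CB(G)$ which tend to
$0$ along $(s_\alpha)$ form a closed, conjugation-closed subalgebra. This
contains $\B_r(G)$, and hence $\EB(\lam)$.
\end{proof}

\subsection{The theorem of Spronk and Stokke}\label{ssec:theorem}
The conditions below are numbered as in \cite[Thm.\ 3.13]{ss}.

\begin{theorem}\label{theo:main}
For a locally compact group $G$ the following are equivalent:

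{\bf (i)} $G$ is amenable;

{\bf (ii)} $\fE_r(G)=\fE(G)$;

{\bf (iii)} $1\in\fE_r(G)$;

{\bf (iv)} $\fE_r(G)^*$ and $\fE(G)^*$ are isomorphic as dual Banach algebras;

{\bf (v)} $\fE_r(G)^*$ has a weak* continuous character;

{\bf (vi)} some $\sig$ in $\widehat{G}_F$ satisfies $\sig\we\lam$; and

{\bf (vii)} every representation $\pi$ satisfies $\pi\we\lam$.

\noindent When $\widehat{G}_F\neq\{1\}$, the list may be extended by

{\bf (viii)} some $\sig$ in $\widehat{G}_F\setminus\{1\}$ satisfies
$(\sig,G^\sig)\leq(\eps_{\fE_r},G^{\fE_r})$;

{\bf (ix)} every representation $\pi$ satisfies
$(\pi,G^\pi)\leq(\eps_{\fE_r},G^{\fE_r})$; and

{\bf (x)} $(\eps_{\fE_r},G^{\fE_r})\cong(\eps_\fE,G^\fE)$.
\end{theorem}

\begin{proof}
If $G$ is amenable, then $\B_r(G)=\B(G)$ by \cite{hulanicki}, and (ii), (iv),
(vii) and (x) follow at once. Clearly (ii) implies (iii), and (vii) implies (vi).
By (\ref{eq:hom}) for the trivial representation, $m\mapsto m(1)$ is a weak*
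continuous character of $\fE(G)^*$, so (iv) implies (v). Again by (\ref{eq:hom}),
$\tilde\pi$ restricts to a continuous homomorphism $G^\fE\to G^\pi$ with
$\tilde\pi\circ\eps_\fE=\pi$, so (x) implies (ix). Finally, (ix) implies (viii)
when $\widehat{G}_F\neq\{1\}$.

It remains to show that (iii), (v), (vi) and (viii) all fail when $G$ is not
amenable. Let $(s_\alpha)$ be the net of Proposition \ref{prop:net}.

{\bf (iii)} The function $1$ does not tend to $0$ along $(s_\alpha)$.

{\bf (v)} A weak* continuous character is evaluation at some non-zero $h$ in
$\fE_r(G)$. Applying it to
$\eps_{\fE_r}(st)=\eps_{\fE_r}(s)\lap\eps_{\fE_r}(t)$ gives $h(st)=h(s)h(t)$.
Thus $h(e)=1$ and $1=|h(s_\alpha^{-1})h(s_\alpha)|\leq\unorm{h}|h(s_\alpha)|\to0$,
a contradiction.

{\bf (vi)} If $\sig$ is finite dimensional and $F_\sig\subset\EB(\lam)$, then the
unitary matrices $\sig(s_\alpha)$ tend entrywise to $0$, which is impossible.

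{\bf (viii)} We have $\eps_{\fE_r}(s_\alpha)\to0$ weak*, so $0\in G^{\fE_r}$.
Suppose $\sig\in\widehat{G}_F$ and $\theta:G^{\fE_r}\to G^\sig$ is a homomorphism
with $\theta\circ\eps_{\fE_r}=\sig$. For $t$ in $G$ we have
\[
\sig(t)\theta(0)=\theta\bigl(\eps_{\fE_r}(t)\lap0\bigr)=\theta(0).
\]
As $\sig$ is finite dimensional, $G^\sig$ consists of unitaries, and we may
cancel $\theta(0)$. Hence $\sig(t)=I$ for all $t$, and $\sig=1$ by
irreducibility.
\end{proof}

\section{Examples}\label{sec:examples}

Throughout this section $G$ is non-amenable. Nothing here is needed for Theorem
\ref{theo:main}.

\begin{example}
Every almost periodic function $h$ is at distance exactly $\unorm{h}$ from
$\fE_r(G)$. Indeed, after passing to a subnet of $(s_\alpha)$, the translates
$t\mapsto h(ts_\alpha)$ converge uniformly to some $k$, and
$\unorm{k}=\unorm{h}$. For $u$ in $\fE_r(G)$ and $t$ in $G$ we have
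$u(ts_\alpha)=(u\mult t)(s_\alpha)\to0$, so
\[
|k(t)|=\lim_\alpha|(h-u)(ts_\alpha)|\leq\unorm{h-u}.
\]
In particular, $1$ is at distance $1$ from $\fE_r(G)$.
\end{example}

\begin{example}
Let $1<p<\infty$, and let $\lam_p(f)$ denote left convolution by $f$ on
$\bl^p(G)$. For $f$ in $P$, the Riesz-Thorin theorem gives
$\norm{\lam_p(f)}\leq\norm{\lam(f)}^\gamma$ with $\gamma=2\min\{1/p,1-1/p\}$.
Hence $\inf_{f\in P}\norm{\lam_p(f)}=0$. The proofs of Lemma \ref{lem:modulus}
and Proposition \ref{prop:net} now apply, unchanged, to those $u$ in $\CB(G)$
which satisfy (\ref{eq:reduced}) with $\lam_p$ in place of $\lam$. So $1$ is not
a uniform limit of such functions either.
\end{example}

\begin{example}
Replace $P$ by the set of finitely supported probability measures on $G$, and
integrals by finite sums. The proof of Lemma \ref{lem:small} is unaffected. For
$\psi$ in $\mathrm{VN}(G)^*$, the function $u(s)=\psi(\lam(s))$ satisfies
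$|\sum_sa(s)u(s)|\leq\norm{\psi}\norm{\sum_sa(s)\lam(s)}$ for finitely supported
$a$, and this takes the place of (\ref{eq:reduced}). The proofs of Lemma
\ref{lem:modulus} and Proposition \ref{prop:net} then give a net with
$\lam(s_\alpha)\to0$ weakly in $\mathrm{VN}(G)$. This is the theorem of Chou and
Xu \cite{chouxu}.
\end{example}

\end{document}
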